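# NO SHY COUPLINGS IN CONVEX DOMAINS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coupled copies of a Markov process are shy if, with positive probability, the distance between them is bounded away from zero for all time. We give a short proof of the theorem of Benjamini, Burdzy and Chen that reflected Brownian motions in a bounded, smooth, strictly convex planar domain have no shy coupling. The proof applies to every bounded convex domain in every dimension.

## 1. Introduction

Benjamini, Burdzy and Chen [BBC] asked when two copies of a Markov process can be coupled so that they stay apart forever. Their principal result, [BBC, Theorem 4.3], is that this is impossible for reflected Brownian motion in a bounded convex planar domain whose boundary is $C^1$ and contains no line segments. Their proof combines large deviations with a pursuit argument.

The simplest later proof known to us is Kendall's. He applied Itô's formula to a small perturbation of $|x-y|^2$ and covered bounded convex domains in any dimension without line segments in the boundary [K, Theorem 7]. A second, much longer construction allowed line segments in the plane [K, Theorem 8]. Bramson, Burdzy and Kendall used the Lion and Man game to treat sufficiently regular CAT(0) domains [BBK1], which include all bounded convex domains, and then a class containing regular star-shaped domains [BBK2]. So our theorem is known, and the contribution of this note is its proof.

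We keep Kendall's general plan, which is to find a bounded function of the two particles with drift bounded above and volatility bounded below. The new ingredient is the function. We take the squared distance from the pair $(x,y)$ to the convex set
$$\{(\lambda z,z):z\in\overline D\},$$
where $0\in D$ and $\lambda$ is slightly less than $1$. Convexity then gives both bounds at once. There is no perturbation estimate, no compactness argument and no condition on the boundary.

Section 2 contains the definitions and two examples. Section 3 contains the theorem, its proof and a comparison with earlier arguments. The results of [BBC] on graphs are not considered here.

## 2. Preliminaries and elementary examples

Let $D\subset\mathbb R^N$ be a bounded convex open set. Reflected Brownian motions $X$ and $Y$ in $D$, started at $x_0,y_0\in\overline D$, are the solutions of
$$X_t=x_0+B_t+\int_0^t\mathbf n(X_r)\,dL^X_r,\qquad Y_t=y_0+W_t+\int_0^t\mathbf n(Y_r)\,dL^Y_r. \tag{2.1}$$
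Here $B$ and $W$ are standard $N$-dimensional Brownian motions, and $X$ and $Y$ are continuous with values in $\overline D$. The continuous non-decreasing processes $L^X$ and $L^Y$ grow only when the corresponding particle is on $\partial D$. The vector $\mathbf n(x)$ is an inward unit normal, which means that
$$(x-w)\cdot\mathbf n(x)\le0\qquad\text{for all }w\in\overline D. \tag{2.2}$$
At a corner, the choice of normal is part of the solution. Each equation in (2.1) has a unique strong solution [T].

**Definition 2.1.** The coupling $(X,Y)$ is *co-adapted* if $B$ and $W$ are Brownian motions with respect to a common filtration. It is *shy* if, for some starting points,
$$\mathbf P\Big(\inf_{t\ge0}|X_t-Y_t|>0\Big)>0.$$

The couplings in [BBC] are *Markov couplings*: the pair $(X,Y)$ is Markov, and the conditional law of the future of either particle, given both present positions, depends only on its own position. (This last condition is written out for $X$ in [BBC] and used for both particles.)

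Markov couplings are co-adapted, as noted in [K]. To see this, let $(\mathcal F_t)$ be the filtration of $(X,Y)$. Since $X$ spends zero time on $\partial D$, we have $B_t-B_s=\int_s^t\mathbf 1_D(X_r)\,dX_r$, which is a function of $\{X_r,\ s\le r\le t\}$. So $B$ is adapted, and for any bounded measurable function $\xi$ of $B_t-B_s$,
$$\mathbf E(\xi\mid\mathcal F_s)=\mathbf E(\xi\mid X_s,Y_s)=\mathbf E(\xi\mid X_s)=\mathbf E\,\xi.$$
The same reasoning applies to $W$.

**Examples 2.2.** (i) In an annulus, let $Y$ be the image of $X$ under a fixed non-trivial rotation about the center. This coupling is shy [BBC, Example 4.4], so some assumption on the shape of $D$ is needed.

(ii) If $B=W$, then $|X-Y|^2$ has no martingale part. There is also a coupling with no martingale part for which the distance strictly increases while both particles are in $D$ [BBC, Example 4.2]. Such cancellation is possible because the gradients of $|x-y|^2$ in $x$ and in $y$ have equal lengths. For the function used below they do not.

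## 3. Reflected Brownian motion in convex domains

**Theorem 3.1.** *Let $D\subset\mathbb R^N$ be a bounded convex domain, and let $(X,Y)$ be a co-adapted coupling of reflected Brownian motions in $D$, with arbitrary starting points. For $\varepsilon>0$, put $T=\inf\{t\ge0:|X_t-Y_t|\le\varepsilon\}$. There are constants $c>0$ and $q<1$, depending only on $\varepsilon$, $N$ and the diameter of $D$, such that*
$$\mathbf P(T>k/c)\le q^k,\qquad k=1,2,\dots$$
*Consequently $\inf_{t\ge0}|X_t-Y_t|=0$ almost surely. In particular, no Markov coupling of reflected Brownian motions in $D$ is shy.*

**Proof.** The idea is to let $X$ chase $\lambda Y$, which is close to $Y$ but slower. We will construct a martingale that can never fall steeply, although it fluctuates at a definite rate until time $T$.

Let $R$ be the diameter of $D$, and translate $D$ so that $0\in D$. We may assume that $\varepsilon<R$, since otherwise $T=0$. Put
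$$\lambda=1-\frac{\varepsilon}{2R},\qquad \Gamma=\{(\lambda z,z):z\in\overline D\},\qquad \Phi(p)=\operatorname{dist}(p,\Gamma)^2\quad (p\in\mathbb R^{2N}).$$
The set $\Gamma$ is compact and convex, so the nearest point map $\pi:\mathbb R^{2N}\to\Gamma$ is well defined and continuous. Since $\Gamma$ contains the origin, $0\le\Phi\le2R^2$ on $\overline D\times\overline D$.

*Step 1.* For $p=(x,y)\in\overline D\times\overline D$, write $\pi(p)=(\lambda z,z)$ and
$$(u,v)=p-\pi(p)=(x-\lambda z,\ y-z).$$
Both $\lambda z$ and $z$ lie in $\overline D$, so (2.2) gives
$$u\cdot\mathbf n(x)\le0\ \text{ if }x\in\partial D,\qquad v\cdot\mathbf n(y)\le0\ \text{ if }y\in\partial D. \tag{3.1}$$
The nearest point satisfies $(p-\pi(p))\cdot(g-\pi(p))\le0$ for every $g\in\Gamma$. For $g=(\lambda y,y)$ this reads $\lambda\,u\cdot v+|v|^2\le0$. Hence
$$|v|\le\lambda|u|. \tag{3.2}$$
Finally, $x-y=u-v-(1-\lambda)z$, so $|x-y|\le2|u|+\varepsilon/2$. Thus
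$$|u|\ge\varepsilon/4\qquad\text{if }|x-y|\ge\varepsilon. \tag{3.3}$$

*Step 2.* Let $P_t=(X_t,Y_t)$ and $(U_t,V_t)=P_t-\pi(P_t)$. The processes $U$ and $V$ are bounded, continuous and adapted, so
$$M_t=\int_0^tU_r\cdot dB_r+\int_0^tV_r\cdot dW_r$$
is a continuous martingale. For any $p,p'\in\mathbb R^{2N}$,
$$\Phi(p')\le|p'-\pi(p)|^2=\Phi(p)+2(p-\pi(p))\cdot(p'-p)+|p'-p|^2.$$
Apply this to the values of $P$ at consecutive points of a partition of $[s,t]$, add, and let the mesh tend to $0$. The linear terms converge in probability to a stochastic integral. The quadratic terms converge in probability to $2N(t-s)$, because each of the $2N$ coordinates of $P$ has quadratic variation $t-s$ on $[s,t]$. Therefore
$$\Phi(P_t)-\Phi(P_s)\le2\int_s^t(U_r\cdot dX_r+V_r\cdot dY_r)+2N(t-s).$$
By (2.1) and (3.1), the integral is at most $M_t-M_s$. The left side is at least $-2R^2$. So, almost surely,
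$$M_t-M_s\ge-R^2-N(t-s), \tag{3.4}$$
and by continuity this holds for all $s\le t$ simultaneously.

*Step 3.* On $[s,t]$, the two integrals defining $M$ have quadratic variations $a^2=\int_s^t|U_r|^2dr$ and $b^2=\int_s^t|V_r|^2dr$, where $a,b\ge0$. Their covariation is at least $-ab$ by the Kunita–Watanabe inequality [RY, Ch. IV, §1]. Also $b\le\lambda a$ by (3.2). Using (3.3), we obtain for all finite $s\le t\le T$,
$$\langle M\rangle_t-\langle M\rangle_s\ge(a-b)^2\ge(1-\lambda)^2a^2\ge c\,(t-s),\qquad c=\frac{\varepsilon^4}{64R^2}. \tag{3.5}$$

By the Dambis–Dubins–Schwarz theorem [RY, Ch. V, §1], $M_t=\beta_{\langle M\rangle_t}$ for a standard one-dimensional Brownian motion $\beta$, possibly on an enlarged probability space. Suppose that $T>k/c$. By (3.5), $\langle M\rangle$ reaches the levels $0,1,\dots,k$ at times $\tau_0<\tau_1<\dots<\tau_k\le k/c$, and $\tau_j-\tau_{j-1}\le1/c$. Then (3.4) gives
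$$\beta_j-\beta_{j-1}=M_{\tau_j}-M_{\tau_{j-1}}\ge-R^2-N/c,\qquad j=1,\dots,k.$$
The increments $\beta_j-\beta_{j-1}$ are independent standard normal variables. Hence $\mathbf P(T>k/c)\le q^k$ with $q=\mathbf P(\beta_1\ge-R^2-N/c)<1$.

Thus $T<\infty$ almost surely. Letting $\varepsilon\to0$ along a sequence completes the proof. $\square$

**Remark 3.2.** The strategy of Steps 2 and 3 comes from [K, Lemma 5 and Theorem 7], as does the use of two partial gradients of unequal length. Kendall's function is
$$\tfrac12|x-y|^2+\tfrac\delta2\big(|x-o|^2-|y-o|^2\big),$$
with a fixed pole $o$ and small $\delta>0$. He separates the lengths of its gradients by a series of estimates in $\delta$. He controls the boundary terms by a compactness argument, which requires that $\partial D$ contain no line segments. To admit segments in the plane, he takes the minimum of several modified functions with different poles. Step 1 replaces all of this.

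The two functions are related. If $z$ ranged over all of $\mathbb R^N$ in the definition of $\Gamma$, then $\Phi$ would be $|x-\lambda y|^2/(1+\lambda^2)$. For $o=0$ and $\lambda^2=(1-\delta)/(1+\delta)$, Kendall's function is a multiple of this, up to $O(\delta^2)$. The unconstrained function has a boundary term of the wrong sign when $x$ and $y$ lie on a common flat face. The constraint $z\in\overline D$ makes both signs correct by (3.1), and it preserves the gap (3.2) between the gradients.

**Remark 3.3.** The choice of $\Phi$ draws on two classical ideas. Measuring the state of a pursuit game against the nearest point of a suitable set is the extremal shift method of Krasovskii and Subbotin [KS]. Replacing the identity by the contraction $z\mapsto\lambda z$ is a standard device in the fixed point theory of nonexpansive maps; see [B]. Its appearance here fits the suggestion, at the end of [BBC], that shy couplings are related to fixed points.

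Our proof uses the convexity of $\Gamma$, and it does not recover the results of [BBK1] and [BBK2] for non-convex domains. We leave open whether the distance to the graph of a contraction, taken in the intrinsic metric, gives comparably short proofs of those results.
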